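# The exact order of the Kolmogorov distance in the randomized central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary random vector $X$ in $\mathbb R^n$, we determine the average Kolmogorov distance between the law of $\langle X,\theta\rangle$, $\theta\in S^{n-1}$, and the standard normal law, up to universal factors and an additive term of order $1/n$. The answer involves only moment tensors of order at most four. We also prove an exponential tail bound in $\theta$. This removes all logarithmic factors from the upper and lower bounds of Bobkov, Chistyakov and Götze. It also gives the rate $1/n$ under their second order correlation condition without symmetry, and it improves the tail $e^{-\sqrt t}$ in the Klartag–Sodin theorem to the optimal $e^{-t}$.

## 1. Introduction

Let $X$ be a random vector in $\mathbb R^n$, $n\ge2$, and let $Y$ be an independent copy. Let $\theta$ be uniform on $S^{n-1}$, and put
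$$F_\theta(x)=\mathbb P\{\langle X,\theta\rangle\le x\},\qquad \rho=\sup_x|F_\theta(x)-\Phi(x)|,\qquad \omega=\|F_\theta-\Phi\|_{L^2(\mathbb R)}.$$
Here $\Phi$ is the standard normal distribution function and $\varphi=\Phi'$. The symbols $\mathbb E,\mathbb P$ refer to $X,Y$. The symbols $\mathbf E,\mathbf P,\|\cdot\|_p$ refer to the random direction. Constants $c,C>0$ are universal, and $\asymp$ means equality up to such constants. The Euclidean (Hilbert–Schmidt) norm of a tensor is $|\cdot|$.

The vector $X$ is *isotropic* if $\mathbb E X\otimes X=\mathrm{Id}$. As in [4], let
$$m_k^k=n^{-k/2}\,\mathbb E\langle X,Y\rangle^k,\qquad \sigma_4^2=\tfrac1n\operatorname{Var}(|X|^2).$$
Let $\Lambda$ be the best constant in the second order correlation condition $\operatorname{Var}\langle AX,X\rangle\le\Lambda|A|^2$, where $A$ ranges over all matrices.

### Known results

The main theorem of Bobkov, Chistyakov and Götze [4, Theorem 1.1] concerns isotropic, mean zero vectors with $|X|^2=n$. It gives an expansion of $\mathbf E\omega^2$ and the bound
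$$\mathbf E\rho^2\le C\,\frac{\log n}{n^{3/2}}\,m_3^3+C\,\frac{(\log n)^2}{n^2}\,m_4^4. \tag{1}$$
For every isotropic $X$, they prove in [1] and [4, (9.3)] that
$$\|\rho\|_2\le C(1+\sigma_4)\frac{\log n}{\sqrt n}. \tag{2}$$
The logarithm is removed in [1] under additional moment conditions. If $X$ is isotropic, $|X|\le b\sqrt n$ and $\mathbf E\omega^2\ge a/n$, then [4, Theorem 1.3] gives
$$\mathbf E\rho\ge \frac{c\,a^2}{(1+\sigma_4)^3b^2(\log n)^4\sqrt n}-C\,\frac{1+\sigma_4^2}{n}. \tag{3}$$

At the rate $1/n$, the following is known for isotropic, mean zero $X$.

- For independent coordinates, Klartag and Sodin [10] proved $\mathbf P\{\rho\ge C\beta_4t/n\}\le2e^{-\sqrt t}$, where $\beta_4=\frac1n\sum_i\mathbb EX_i^4$.
- For symmetric $X$, one has $\mathbf E\rho\le C\Lambda(\log n)/n$ [2].
- If $X$ has spectral gap $\lambda_1$, then $\mathbf P\{\rho\ge Ct\log n/(\lambda_1n)\}\le2e^{-\sqrt t}$ [3].
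- For log-concave $X$, Letwin [12, Theorem 1.2] proved $\Lambda\le8$. Hu [8] obtained the average rate $1/n$ in the Wasserstein distance, and Klartag [9] proved $\|\rho\|_2\le C/n$. Klartag's proof uses the $L^2$ norms of the marginal densities, so it does not apply to discrete laws.

### New results

Write $X=\sqrt n\,r\,u$ with $r\ge0$ and $|u|=1$, taking $u=e_1$ when $X=0$. Put $\tau=\min(r,2)-1$ and $M_k=\mathbb E\,u^{\otimes k}$. Define
$$D=D(X)=|\mathbb E\tau|+\mathbb E\tau^2+|\mathbb E\,\tau u|+|M_1|+\Big|M_2-\frac{\mathrm{Id}}n\Big|+|M_3|+|M_4|.$$

**Theorem 1.** *For every random vector $X$ in $\mathbb R^n$ and every $p\ge1$,*
$$\|\rho\|_p\le CpD,\qquad\qquad \min(\mathbf E\rho,\mathbf E\omega)\ge cD-\frac Cn .$$
*In particular, $\mathbf E\rho+\frac1n\asymp D$, and $\mathbf P\{\rho\ge CDt\}\le2e^{-t}$ for all $t\ge0$.*

There is no moment, isotropy, symmetry or smoothness assumption. The term $C/n$ is needed, because $D\ge1/n$ always, while $\rho=0$ for standard Gaussian $X$. The factor $p$ cannot be replaced by $o(p)$; see Section 6.

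**Corollary 2.** *Suppose $|X|^2=n$ a.s., and let $\xi=\langle X,Y\rangle/n$. Then*
$$(\mathbf E\rho)^2\asymp\mathbf E\rho^2\asymp \mathbb E\xi+\Big(\mathbb E\xi^2-\frac1n\Big)+\mathbb E\xi^3+\mathbb E\xi^4 .$$
*If $X$ is also isotropic with mean zero, then*
$$(\mathbf E\rho)^2\asymp\mathbf E\rho^2\asymp\frac{m_3^3}{n^{3/2}}+\frac{m_4^4}{n^2}.$$

Thus both logarithms in (1) can be deleted, and the resulting bound is sharp for every such $X$. The next two theorems remove the logarithms from (2) and (3).

**Theorem 3.** *If $X$ is isotropic, then for all $p\ge1$,*
$$\|\rho\|_p\le C\Big(\sqrt{\frac pn}+\frac{\operatorname{Var}|X|}{n}\Big)\le C\,\frac{\sqrt p+\sigma_4}{\sqrt n}.$$

**Theorem 4.** *If $\mathbb E|X|^2=n$, then*
$$\mathbf E\rho\ge c\,\|\omega\|_2-C\,\frac{1+\operatorname{Var}|X|}{n}\ge c\,\|\omega\|_2-C\,\frac{1+\sigma_4^2}{n}.$$

For the trigonometric, cosine, Chebyshev and Walsh systems, [4] shows that $\sigma_4$ is bounded and $\mathbf E\omega^2\asymp1/n$. It places $\mathbf E\rho$ between $c\,n^{-1/2}(\log n)^{-4}$ and $Cn^{-1/2}\log n$. Theorems 3 and 4 give $\mathbf E\rho\asymp n^{-1/2}$ for all large $n$.

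**Corollary 5.** *If $X$ is isotropic, has mean zero and satisfies $\mathbb E|X|^4<\infty$, then*
$$D\le C\Big(\frac{m_3^{3/2}}{n^{3/4}}+\frac{m_4^2+\sigma_4^2}{n}\Big)\le \frac{C'\Lambda}{n},$$
*with $C'$ universal. Hence $\mathbf E\rho\le C\Lambda/n$ and*
$$\mathbf P\{\rho\ge C\Lambda t/n\}\le2e^{-t}\qquad(t\ge0).$$
*For independent coordinates, $\Lambda$ may be replaced by $\beta_4$.*

This removes both the logarithm and the symmetry assumption from [2]. Since $\Lambda\le4/\lambda_1$ [4, (17.3)], it improves both the rate and the tail in [3]. For independent coordinates, the bound on the mean is that of [10], and the exponential tail is new. For log-concave $X$, the bound $\Lambda\le 8$ gives $\|\rho\|_p\le Cp/n$ for all $p$; the case $p=2$ is the theorem of [9].

### Method

We replace $\theta$ by a Gaussian vector and chain over the threshold $x$, instead of using a Fourier smoothing inequality. Clusters of nearly parallel values of $X$ can produce large increments at every scale. However, these increments are essentially positive, and a process vanishing at both $\pm\infty$ is controlled by its negative increments. We can therefore discard the clusters, using a threshold that depends on the scale.

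Truncation along a chain is familiar from bracketing arguments [14]. Uniform approximation of an empirical process by its first Hermite terms goes back to Dehling and Taqqu [7]. Our square function estimate plays the role that Meyer's inequalities play in [13]. The tail argument is a martingale version of the higher order concentration used in [2, 3], adapted to discontinuous functions.

## 2. Preliminaries

### 2.1. Tensor inequalities

Let $\mu$ be the law of $v=X/\sqrt n=ru$. We regard $r,u,\tau$ as functions of $v$, and primes refer to a second variable $v'$. Put
$$\varepsilon=|M_4|,\qquad \eta=\|M_2\|_{\rm op},\qquad w(v)=\int\langle u,u'\rangle^4\,d\mu(v').$$
Then $\int w\,d\mu=\varepsilon^2$. Since $\operatorname{tr}M_2=1$, we have $\varepsilon\ge\iint\langle u,u'\rangle^2d\mu\,d\mu=|M_2|^2\ge1/n$. Consequently
$$\tfrac1n\le\varepsilon\le D,\qquad \tfrac1n\le\eta\le\tfrac1n+|M_2-\mathrm{Id}/n|\le D. \tag{4}$$
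For $\psi\in L^2(\mu)$,
$$\Big|\int\psi\,u^{\otimes k}d\mu\Big|^2\le\eta\int\psi^2d\mu\qquad(k\ge1), \tag{5}$$
$$\Big|\int\psi\,u^{\otimes k}d\mu\Big|^2\le\varepsilon\int\psi^2d\mu\qquad(k\ge2), \tag{6}$$
$$\Big|\int\psi\,u^{\otimes 4}d\mu\Big|^2\le\int\psi^2w\,d\mu. \tag{7}$$
For $k=1$, (5) is the Cauchy–Schwarz inequality. For larger $k$, apply this case to $\psi u_{i_2}\cdots u_{i_k}$ and sum over the indices. For the other two bounds, write the left side as $\iint\psi(v)\psi(v')\langle u,u'\rangle^kd\mu\,d\mu$. Cauchy–Schwarz gives (6), and $2|\psi(v)\psi(v')|\le\psi(v)^2+\psi(v')^2$ gives (7).

### 2.2. Square functions

Let $B$ be standard Brownian motion in $\mathbb R^n$, with filtration $(\mathcal F_t)$ and semigroup $(P_t)$, and let $g=B_1$. Let $f$ be the sum of a bounded Borel function and a polynomial on $\mathbb R^n$. We identify $f$ with the random variable $f(g)$. For $0\le t,T<1$, set
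$$V_k(t)=\nabla^kP_{1-t}f(B_t),\qquad c_k(f)=V_k(0),\qquad Q_k^T=\int_0^T(1-t)^{k-1}|V_k(t)|^2dt.$$
For $k\ge1$, let $Q_k(f)=\lim_{T\uparrow1}Q_k^T$.

The tensors $c_k(f)$ are the Hermite coefficients of $f$: its component of degree $k$ has squared $L^2$ norm $|c_k(f)|^2/k!$. Let $\Pi$ be the orthogonal projection onto the polynomials in $g$ of degree at most $3$.

Since $dV_k=V_{k+1}\,dB$, Itô's formula gives, for $k\ge0$,
$$kQ_k^T+(1-T)^k|V_k(T)|^2=|c_k(f)|^2+Q_{k+1}^T+2N_k(T), \tag{8}$$
where
$$N_k(T)=\int_0^T(1-t)^k\langle V_k,V_{k+1}\,dB\rangle .$$
For $T<1$, all these quantities, and their suprema over $[0,T]$, have finite moments of every order.

**Lemma 6.**

(a) $\mathbf E(f-\Pi f)^2=\frac16\mathbf EQ_4(f)$.

(b) *If $|f|\le1$, then $\mathbf EQ_4(f)^m\le m!\,6^m\,\mathbf Ef^2$ for every integer $m\ge1$.*

(c) $\mathbf E(f-\Pi f)^4\le C\,\mathbf EQ_4(f)^2$.

*Proof.* (a) The Hermite expansion gives
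$$\mathbf E|V_4(t)|^2=\sum_{l\ge4}|c_l(f)|^2\frac{t^{l-4}}{(l-4)!}.$$
Now use $\int_0^1(1-t)^3t^{l-4}dt=6(l-4)!/l!$.

(b) Put $q(t)=(1-t)^3|V_4(t)|^2$. Apply (a), conditionally on $\mathcal F_T$, to $z\mapsto f(B_T+\sqrt{1-T}\,z)$. Brownian scaling gives $\mathbf E[\int_T^1q\,dt\mid\mathcal F_T]\le6$. Write
$$Q_4(f)^m=m!\int_{t_1<\dots<t_m}q(t_1)\cdots q(t_m)\,dt_1\cdots dt_m$$
and condition successively at $t_{m-1},\dots,t_1$. This yields $\mathbf EQ_4(f)^m\le m!\,6^{m-1}\mathbf EQ_4(f)$. Apply (a) once more.

(c) Subtracting $\Pi f$ does not change $V_4$, so we may assume $c_0=\dots=c_3=0$. Fix $T<1$. For $0\le k\le3$, let $W_k$ be the supremum of the left side of (8) over the times in $[0,T]$. The quadratic variation of $N_k$ satisfies $[N_k]_T\le W_kQ_{k+1}^T$. By Doob's inequality,
$$\|W_k\|_2\le\|Q_{k+1}^T\|_2+4\|W_k\|_2^{1/2}\|Q_{k+1}^T\|_2^{1/2}.$$
Hence $\|W_k\|_2\le18\|Q_{k+1}^T\|_2$. We have $Q_k^T\le W_k$ for $k\ge1$, and $V_0(T)^2\le W_0$. Therefore $\|V_0(T)^2\|_2\le18^4\|Q_4(f)\|_2$. Let $T\uparrow1$ and use Fatou's lemma. ∎

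For an interval $I$, put
$$f_{v,I}(z)=\mathbf 1\{\langle z,v\rangle\in I\},\qquad G_I=\int f_{v,I}\,d\mu(v).$$
The function $f_{v,I}$ depends only on $\langle z,u\rangle$. Differentiating the one-dimensional heat kernel shows that, for $f=f_{v,I}$,
$$V_k(t)=a_{k,v}(t)\,u^{\otimes k},\qquad |a_{k,v}(t)|\le\sqrt{k!}\,(1-t)^{-k/2}, \tag{9}$$
where $a_{k,v}(t)$ is a function of $\langle B_t,u\rangle$. By (7), for every Borel set $A\subset\mathbb R^n$,
$$Q_4\Big(\int_Af_{v,I}\,d\mu\Big)\le\int_AQ_4(f_{v,I})\,w(v)\,d\mu(v). \tag{10}$$

We use two further standard facts. First, a continuous martingale starting at zero satisfies the Burkholder–Davis–Gundy inequality in the form
$$\|N_T\|_p\le C\sqrt p\,\big\|[N]_T^{1/2}\big\|_p\qquad(p\ge2); \tag{11}$$
see [5]. Second, let $u,u'$ be unit vectors, and let $Z,Z'$ be square integrable functionals of the paths $\langle B,u\rangle$ and $\langle B,u'\rangle$, respectively. Then Gebelein's inequality holds:
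$$|\operatorname{Cov}(Z,Z')|\le|\langle u,u'\rangle|\,\|Z\|_2\|Z'\|_2 . \tag{12}$$
Indeed, Wiener chaos components of different orders are orthogonal, and those of order $l$ have correlation at most $|\langle u,u'\rangle|^l$ in absolute value.

### 2.3. From the sphere to Gaussian space

Take $\theta=g/|g|$ and $s=|g|/\sqrt n$. These are independent, and Gaussian concentration gives
$$\|(s-1)^2\|_p\le Cp/n\qquad(p\ge1). \tag{13}$$
Write $G_x=G_{(-\infty,x]}$, so that $G_x=F_\theta(x/s)$. Define
$$\Gamma_x=\Phi(x)-\tfrac12x\varphi(x)(s^2-1),\qquad \Delta_x=G_x-\Gamma_x .$$
Then $\Gamma_x$ is a quadratic polynomial in $g$. The process $\Delta_x$ is right-continuous in $x$ and vanishes at $\pm\infty$.

The function $x\mapsto\Phi(x/s)-\Gamma_x$ has norm at most $C(s-1)^2$ in both $L^\infty(\mathbb R)$ and $L^2(\mathbb R)$. For $s\in[\frac12,2]$ this follows from Taylor's formula at $s=1$. For other $s$, both norms are at most $C(1+s^2)$, which suffices. Thus
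$$\Big|\rho-\sup_x|\Delta_x|\Big|\le C(s-1)^2,\qquad \Big|\sqrt s\,\omega-\|\Delta\|_{L^2(\mathbb R)}\Big|\le C(s-1)^2. \tag{14}$$
In the second inequality, the two terms may also be infinite together.

Put $M_0^\circ=1$, $M_2^\circ=\mathrm{Id}/n$ and $M_1^\circ=M_3^\circ=M_4^\circ=0$. Since $P_1f_{v,(-\infty,x]}(z)=\Phi(x/r-\langle z,u\rangle)$, we have
$$(-1)^kc_k(\Delta_x)=\int\Phi^{(k)}(x/r)\,u^{\otimes k}d\mu-\Phi^{(k)}(x)M_k^\circ,\qquad 0\le k\le4 . \tag{15}$$
If $\mu$ has an atom at the origin, we take $x\ne0$ and read the integrand at $r=0$ as its limit.

## 3. Negative increments

Let $d\nu=\varepsilon^{-2}w\,d\mu$, which is a probability measure. Define probability measures on the line by
$$\pi_v(I)=\mathbf P\{\langle g,v\rangle\in I\},\qquad \pi(I)=\int\pi_v(I)\,d\nu(v).$$
Write $a^-=\max(-a,0)$.

**Proposition 7.** *Let $\mathcal P$ be a finite partition of $\mathbb R$ into intervals with $\pi(I)\le\delta\le1$. Then*
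$$\sum_{I\in\mathcal P}\mathbf E\big((G_I-\Pi G_I)^-\big)^4\le C\varepsilon^4\delta^{1/16}.$$

*Proof.* Let $A=\{v:w(v)\le\varepsilon\delta^{1/8}\}$. Split $G_I=G_I^0+G_I^1$, where $G_I^0$ is the integral over $A$ and $G_I^1$ is the integral over $A^c$. Since $G_I^1\ge0$,
$$(G_I-\Pi G_I)^-\le|G_I^0-\Pi G_I^0|+|\Pi G_I^1|. \tag{16}$$

*The second term.* The function $\Pi f_{v,I}$ is a polynomial of degree at most $3$ in the standard normal variable $\langle g,u\rangle$. Hence
$$\|\Pi f_{v,I}\|_4\le C\|\Pi f_{v,I}\|_2\le C\pi_v(I)^{1/2}.$$
On $A^c$ we have $d\mu\le\varepsilon\delta^{-1/8}d\nu$. By the inequalities of Minkowski and Jensen, $\|\Pi G_I^1\|_4\le C\varepsilon\delta^{-1/8}\pi(I)^{1/2}$. Since $\sum_I\pi(I)^2\le\delta$,
$$\sum_I\mathbf E(\Pi G_I^1)^4\le C\varepsilon^4\delta^{1/2}. \tag{17}$$

*The first term.* Put $Z_{v,I}=Q_4(f_{v,I})$, a functional of the path $\langle B,u\rangle$. By Lemma 6(b), its first and second moments are both at most $C\pi_v(I)$. Lemma 6(c), (10) and (12) give
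$$\begin{aligned}
\mathbf E(G_I^0-\Pi G_I^0)^4&\le C\varepsilon^4\,\mathbf E\Big(\int_AZ_{v,I}\,d\nu\Big)^2\\
&\le C\varepsilon^4\Big(\pi(I)^2+\iint_{A\times A}|\langle u,u'\rangle|\sqrt{\pi_v(I)\pi_{v'}(I)}\,d\nu\,d\nu\Big).
\end{aligned}$$
Sum over $I$ and use $\sum_I\sqrt{\pi_v(I)\pi_{v'}(I)}\le1$:
$$\sum_I\mathbf E(G_I^0-\Pi G_I^0)^4\le C\varepsilon^4\Big(\delta+\iint_{A\times A}|\langle u,u'\rangle|\,d\nu\,d\nu\Big). \tag{18}$$
On $A$ we have $d\nu\le\varepsilon^{-1}\delta^{1/8}d\mu$, so
$$\iint_{A\times A}\langle u,u'\rangle^4d\nu\,d\nu\le\varepsilon^{-2}\delta^{1/4}\cdot\varepsilon^2=\delta^{1/4}.$$
By Hölder's inequality, the double integral in (18) is at most $\delta^{1/16}$. Combine (16)–(18). ∎

## 4. The upper bound in Theorem 1

Let
$$\tilde r=\max(\tfrac12,\min(r,2)),\qquad \tilde X=\sqrt n\,\tilde r\,u. \tag{19}$$
Replacing $X$ by $\tilde X$ changes $\rho$ by at most $\mathbb P\{\tilde r\ne r\}\le4\mathbb E\tau^2\le4D$. Also $|\tilde\tau|\le|\tau|$ and $|\tilde\tau-\tau|\le2\tau^2$, so $D(\tilde X)\le5D(X)$. It therefore suffices to treat $\tilde X$. **Throughout this section we assume $\frac12\le r\le2$**, so that $\tau=r-1$.

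**Lemma 8.** *For $0\le k\le3$ and all $x$,*
$$|c_k(\Delta_x)|+|\partial_xc_k(\Delta_x)|\le CDe^{-|x|}.$$

*Proof.* We have $|M_k-M_k^\circ|\le D$, where $M_0=1$. We also have $|\int\tau u^{\otimes k}d\mu|\le D$. For $k=0,1$ this holds by definition, and for $k=2,3$ it follows from (6). Taylor's formula at $r=1$ now gives, for $\psi\in C^2[\frac12,2]$,
$$\Big|\int\psi(r)u^{\otimes k}d\mu-\psi(1)M_k^\circ\Big|\le CD\,\|\psi\|_{C^2[1/2,\,2]}.$$
Apply this to $\psi(r)=r^{-1}\Phi^{(k+1)}(x/r)$, whose $C^2$ norm is at most $Ce^{-|x|}$. By (15), this bounds $\partial_xc_k(\Delta_x)$. Since $c_k(\Delta_x)\to0$ as $x\to\pm\infty$, integration gives the bound on $c_k(\Delta_x)$. ∎

The next lemma reduces the supremum over $x$ to a single threshold.

**Lemma 9.** *For every integer $J\ge2$,*
$$\mathbf P\Big\{\sup_x|\Delta_x|>D+e\sup_x\|\Delta_x\|_J\Big\}\le Ce^{-cJ}.$$

*Proof.* The probability measure $\frac12\pi+\frac14e^{-|x|}dx$ has a continuous, strictly increasing distribution function. Let $\mathcal P_j$ be the partition of $\mathbb R$ into $2^j$ intervals of equal mass for this measure. These partitions are nested, and their endpoints are dense. For $I=(a,b]$ put $\Delta_I=\Delta_b-\Delta_a$, and let
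$$L_j=\max_{I\in\mathcal P_j}\Delta_I^-.$$

Since $\Pi\Gamma_x=\Gamma_x$, we have $\Delta_I=(G_I-\Pi G_I)+\Pi\Delta_I$. For $I\in\mathcal P_j$, Lemma 8 gives
$$\|\Pi\Delta_I\|_2\le CD\int_Ie^{-|x|}dx\le CD2^{-j}.$$
Together with Proposition 7 for $\delta=2^{1-j}$, this shows that for $j\ge1$,
$$\|L_j\|_2\le C\varepsilon2^{-j/64}+CD2^{-j/2}\le CD2^{-j/64}.$$
Hence $L=\sum_{j>J}L_j$ satisfies $\mathbf P\{L>D\}\le C2^{-J/32}$.

Let $a<b$ be consecutive endpoints of $\mathcal P_J$, possibly infinite. Let $x\in(a,b)$ be an endpoint of a finer partition. By binary expansion, each of $(a,x]$ and $(x,b]$ is a finite disjoint union of intervals, with at most one from each $\mathcal P_j$, $j>J$. Thus $\Delta_x-\Delta_a\ge-L$ and $\Delta_b-\Delta_x\ge-L$, that is,
$$\Delta_a-L\le\Delta_x\le\Delta_b+L .$$
By density and right-continuity, $\sup_x|\Delta_x|$ is at most $L$ plus the maximum of $|\Delta_a|$ over the $2^J-1$ finite endpoints of $\mathcal P_J$. By Markov's inequality, that maximum exceeds $e\sup_x\|\Delta_x\|_J$ with probability at most $(2/e)^J$. ∎

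**Lemma 10.** *For all $x$ and all $p\ge2$, $\|\Delta_x\|_p\le CpD$.*

*Proof.* Use the notation of Section 2.2 with $f=\Delta_x$. For a unit vector $b$, let $V_{k+1}b$ be the contraction of $V_{k+1}$ with $b$. We claim that
$$|V_{k+1}(t)b|^2\le CD^2(1-t)^{-k-1},\qquad k=1,2,3. \tag{20}$$
By (9), the contribution of $G_x$ to $V_{k+1}b$ is $\int\psi\,u^{\otimes k}d\mu$, where
$$\psi(v)=a_{k+1,v}(t)\langle u,b\rangle,\qquad \int\psi^2d\mu\le C\eta(1-t)^{-k-1}.$$
Apply (5) when $k=1$ and (6) when $k=2,3$, and then use (4). The contribution of $\Gamma_x$ has norm at most $1/n\le D$ for $k=1$, and it vanishes for $k=2,3$. This proves (20).

It follows that, for $k=1,2,3$,
$$[N_k]_T=\int_0^T(1-t)^{2k}\sup_{|b|=1}\langle V_k,V_{k+1}b\rangle^2dt\le CD^2Q_k^T .$$
By (8), (11) and Lemma 8,
$$\|Q_k^T\|_p\le CD^2+\|Q_{k+1}^T\|_p+C\sqrt p\,D\,\|Q_k^T\|_p^{1/2}.$$
Therefore
$$\|Q_k^T\|_p\le CpD^2+2\|Q_{k+1}^T\|_p,\qquad k=1,2,3. \tag{21}$$

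Next, $Q_4(\Delta_x)=Q_4(G_x)$. By (10), Lemma 6(b) and Minkowski's inequality,
$$\|Q_4(G_x)\|_p\le Cp\int w\,d\mu\le CpD^2.$$
Three applications of (21) give $\|Q_1^T\|_p\le CpD^2$. The martingale $V_0$ has quadratic variation $Q_1^T$ at time $T$, and $|V_0(0)|\le CD$ by Lemma 8. Hence (11) gives $\|V_0(T)\|_p\le CpD$. Let $T\uparrow1$. ∎

Lemmas 9 and 10 give $\mathbf P\{\sup_x|\Delta_x|>CJD\}\le Ce^{-cJ}$ for all integers $J\ge2$. Integrating this tail, we get $\|\sup_x|\Delta_x|\|_p\le CpD$. By (4), (13) and (14), $\|\rho\|_p\le CpD$. ∎

## 5. The lower bound in Theorem 1

Now $X$ is arbitrary again. Put
$$H=\Big(\int\Delta_x^2\,\varphi(x)\,dx\Big)^{1/2},\qquad \beta=\|H\|_2 .$$
We first show that $D\le C\beta$.

Let $y=y(r)=(1+r^2)^{-1/2}$ and $\varphi_r(x)=r^{-1}\varphi(x/r)$. Take $0\le k\le4$ and an odd integer $l$ with $k<l\le7$. Integration by parts gives
$$\int\varphi^{(l-k)}(x)\,\Phi^{(k)}(x/r)\,dx=(-1)^{k-1}r^k\int\varphi^{(l-1)}\varphi_r\,dx=(-1)^{k-1}\varphi^{(l-1)}(0)\,r^ky^l.$$
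The identity between the outer terms extends to $r=0$ by continuity, and $\varphi^{(l-1)}(0)\ne0$.

Integrate (15) against $\varphi^{(l-k)}$, which is a polynomial times $\varphi$. Using $|c_k(\Delta_x)|^2\le k!\,\mathbf E\Delta_x^2$ and Cauchy–Schwarz, we obtain
$$\Big|\int\psi(r)\,u^{\otimes k}d\mu-\psi(1)M_k^\circ\Big|\le C\beta\qquad\text{for }\psi(r)=r^ky^l. \tag{22}$$

First take $k=0$ and $l=1,3$. With $y_1=y(1)$,
$$(y^3-y_1^3)-3y_1^2(y-y_1)=(y-y_1)^2(y+2y_1)\ge c\tau^2 .$$
The last inequality holds because $y$ is strictly decreasing, $y'(1)\ne0$ and $|\tau|\le\min(|r-1|,1)$. Thus (22) gives
$$\mathbb E\tau^2\le C\beta. \tag{23}$$

Next fix $k\le4$. The functions $r^ky^5$ and $r^ky^7$ are smooth and bounded on $[0,\infty)$. They do not vanish at $r=1$, and their ratio has nonzero derivative there. Hence their span contains functions $\psi_0,\psi_1$ with
$$\psi_0(1)=1,\quad\psi_0'(1)=0,\qquad\psi_1(1)=0,\quad\psi_1'(1)=1.$$
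These satisfy $|\psi_0-1|+|\psi_1-\tau|\le C\tau^2$ on $[0,\infty)$. By (22) and (23),
$$|M_k-M_k^\circ|+|\mathbb E\,\tau u^{\otimes k}|\le C\beta,\qquad 0\le k\le4.$$
Together with (23), this bounds every term of $D$. So $\|H\|_2\ge cD$.

By (14),
$$H\le\min(\rho,\sqrt s\,\omega)+C(s-1)^2. \tag{24}$$
The upper bound of Theorem 1 and (13) therefore give $\|H\|_4\le CD$. By Hölder's inequality,
$$\mathbf EH\ge\frac{\|H\|_2^3}{\|H\|_4^2}\ge cD.$$
Take expectations in (24). Since $s$ is independent of $\theta$ and $\mathbf E\sqrt s\le1$, we get $cD\le\min(\mathbf E\rho,\mathbf E\omega)+C/n$. This completes the proof of Theorem 1. ∎

## 6. The remaining results

When $\mathbb E|X|^2=n$, put $\kappa=\mathbb E(r-1)^2$. Then $\kappa=2(1-\mathbb Er)\le2(1-(\mathbb Er)^2)$. Also $(r-1)^2\le\min(|r^2-1|,(r^2-1)^2)$. Hence
$$\mathbb E(r-1)=-\frac\kappa2,\qquad \frac{\operatorname{Var}|X|}n\le\kappa\le\frac{2\operatorname{Var}|X|}n,\qquad \kappa\le\min\Big(\frac{\sigma_4}{\sqrt n},\frac{\sigma_4^2}n\Big). \tag{25}$$

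### Proof of Corollary 2

Here $\tau=0$, $|M_k|^2=\mathbb E\xi^k$ and $|M_2-\mathrm{Id}/n|^2=\mathbb E\xi^2-1/n$. So $D^2$ is comparable to the stated sum.

The function $\mathbf EF_\theta$ is the distribution function of $\sqrt n\,\theta_1$. Its Kolmogorov distance from $\Phi$ is at least $c/n$ [4, Proposition 2.6]. By convexity, $\mathbf E\rho\ge c/n$. Theorem 1 now gives $\mathbf E\rho\asymp\|\rho\|_2\asymp D$.

In the isotropic mean zero case, $\mathbb E\xi=0$ and $\mathbb E\xi^2=1/n$, while $\mathbb E\xi^k=m_k^k/n^{k/2}$. ∎

### Proof of Theorem 3

On the event $r\notin[\frac12,2]$, replace $X$ by an independent vector uniform on $\sqrt n\,S^{n-1}$. This changes $\rho$ by at most $4\kappa$. Below, $\kappa$ refers to the original vector, while $\mu,\eta,\tau,D,G,\Delta$ refer to the modified one.

By isotropy of the original vector, $\eta\le4/n+1/n=5/n$. The new $\tau$ is $(r-1)\mathbf 1\{\frac12\le r\le2\}$ in terms of the original $r$, and it differs from $r-1$ by at most $2(r-1)^2$. By (25) and (5),
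$$D\le C(\kappa+n^{-1/2}). \tag{26}$$

We next show that $G_x$ is subgaussian. The argument is the known heat flow proof of the geometric Brascamp–Lieb inequality in stochastic form; compare [6, 11]. Fix $\lambda\in\mathbb R$ and put
$$Z_v(t)=\mathbf E\big[\exp(\lambda\eta f_{v,(-\infty,x]})\mid\mathcal F_t\big],\qquad S_t=\frac1\eta\int\log Z_v(t)\,d\mu(v).$$
We have $dZ_v=Z_v\alpha_v\langle u,dB\rangle$, where the scalar processes $\alpha_v$ are uniformly bounded on each $[0,T]$, $T<1$. Hence
$$dS_t=\langle A_t,dB_t\rangle-\frac1{2\eta}\Big(\int\alpha_v^2\,d\mu\Big)dt,\qquad A_t=\frac1\eta\int\alpha_vu\,d\mu .$$
By (5), $|A_t|^2\le\eta^{-1}\int\alpha_v^2d\mu$. Thus $e^{S_t}$ is a bounded supermartingale, and its terminal value is $e^{\lambda G_x}$. Applying Hoeffding's lemma to each $Z_v(0)$ gives
$$\mathbf Ee^{\lambda G_x}\le e^{S_0}\le\exp(\lambda\,\mathbf EG_x+\lambda^2\eta/8).$$
Therefore $\|G_x-\mathbf EG_x\|_J\le C\sqrt{J/n}$.

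Now
$$\Delta_x=(G_x-\mathbf EG_x)+c_0(\Delta_x)+\tfrac12x\varphi(x)(s^2-1).$$
By Lemma 8 and (13), $\|\Delta_x\|_J\le C(D+\sqrt{J/n}+J/n)$. Apply Lemma 9, integrate the tail, and use (13), (14) and (26). For the original vector we obtain
$$\|\rho\|_p\le C\big(\kappa+\sqrt{p/n}+p/n\big).$$
The last term can be dropped: $p/n\le\sqrt{p/n}$ if $p\le n$, and $\rho\le1\le\sqrt{p/n}$ otherwise. Finish with (25). ∎

### Proof of Theorem 4

By Theorem 1 and (25), it suffices to prove $\|\omega\|_2\le C(D+\kappa)$.

Let $\tilde X$ be as in (19), with marginal distribution functions $\tilde F_\theta$. By Minkowski's inequality,
$$\|F_\theta-\tilde F_\theta\|_{L^2(\mathbb R)}\le\mathbb E|\langle X-\tilde X,\theta\rangle|^{1/2}.$$
The $L^2$ norm in $\theta$ of the right side is at most $\mathbb E|r-\tilde r|^{1/2}\le4\kappa$. Since $D(\tilde X)\le5D(X)$, it remains to show that $\|\omega\|_2\le CD$ whenever $\frac12\le r\le2$.

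In that case, Lemma 6(a) and (10) give
$$\mathbf E(G_x-\Pi G_x)^2\le\int\operatorname{Var}(f_{v,(-\infty,x]})\,w\,d\mu\le C\varepsilon^2e^{-|x|}.$$
Lemma 8 gives $\|\Pi\Delta_x\|_2\le CDe^{-|x|}$. Hence $\int\mathbf E\Delta_x^2\,dx\le CD^2$. By (13), (14) and independence, $\mathbf Es\cdot\mathbf E\omega^2\le CD^2$. Finally, $\mathbf Es\ge c$. ∎

### Proof of Corollary 5

Put $K=(m_4^2+\sigma_4^2)/n$. Since $m_4\ge m_2=1$,
$$\tfrac1n\le K,\qquad \kappa\le\mathbb E(r^2-1)^2\le K,\qquad \mathbb E\langle v,v'\rangle^4\le K^2,$$
where $v'=Y/\sqrt n$. We bound the terms of $D$ in turn.

*Order zero.* We have $\tau^2\le(r-1)^2$ and $|\tau-(r-1)|\le(r-1)^2$. By (25), $|\mathbb E\tau|+\mathbb E\tau^2\le CK$.

*Order one.* Write $(r-1)u=(r-1)v-(r-1)^2u$. Isotropy gives $|\mathbb E(r-1)u|\le\sqrt{\kappa/n}+\kappa\le2K$. Hence $|\mathbb E\tau u|\le3K$. Since $\mathbb Ev=0$, we also have $|M_1|=|\mathbb E(r-1)u|\le2K$.

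*Order four.* Splitting at $r=\frac12$ gives
$$\varepsilon\le\mathbb P\{r<\tfrac12\}+16\big(\mathbb E\langle v,v'\rangle^4\big)^{1/2}\le20K.$$

*Order two.* We have $M_2-\mathrm{Id}/n=\mathbb E(1-r^2)u^{\otimes2}$. By (6), its norm is at most $\sqrt{\varepsilon K}\le CK$.

*Order three.* Write
$$M_3-\mathbb Ev^{\otimes3}=\mathbb E(1-r^3)\mathbf 1_{\{r\le2\}}u^{\otimes3}+\mathbb E\mathbf 1_{\{r>2\}}u^{\otimes3}-\mathbb E\mathbf 1_{\{r>2\}}v^{\otimes3}.$$
The first term has norm at most $CK$ by (6), because $|1-r^3|\le3|1-r^2|$ on $[0,2]$. The second has norm at most $\mathbb P\{r>2\}\le K$. By Hölder's inequality, the squared norm of the third is at most
$$(\mathbb E\langle v,v'\rangle^4)^{3/4}\,\mathbb P\{r>2\}^{1/2}\le K^2.$$
Since $|\mathbb Ev^{\otimes3}|=m_3^{3/2}n^{-3/4}$, the first bound on $D$ follows.

We now compare with $\Lambda$. Its definition gives $\sigma_4^2\le\Lambda$ and $\mathbb E\langle X,z\rangle^4\le(1+\Lambda)|z|^4$ for all $z$. Thus $m_4^4\le(1+\Lambda)\mathbb E|Y|^4/n^2\le(1+\Lambda)^2$. Since $\mathbb EX_i=0$,
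$$\mathbb EX_i\langle AX,X\rangle=\operatorname{Cov}(X_i,\langle AX,X\rangle)\le\sqrt\Lambda\,|A|.$$
It follows that
$$n^{3/2}m_3^3=\sum_i|\mathbb EX_i\,X\otimes X|^2\le n\Lambda.$$
Finally, $n^2\Lambda\ge\sum_{i,j}\operatorname{Var}(X_iX_j)\ge n^2-n$, so $\Lambda\ge\frac12$. These estimates give the second bound on $D$.

For independent coordinates, $\sigma_4^2=\beta_4-1$, and
$$\mathbb E\langle X,Y\rangle^3=\sum_i(\mathbb EX_i^3)^2\le n\beta_4,\qquad \mathbb E\langle X,Y\rangle^4\le3n^2+\sum_i(\mathbb EX_i^4)^2\le4n^2\beta_4^2.$$
Hence $D\le C\beta_4/n$. The bounds on $\rho$ follow from Theorem 1. ∎

### Sharpness of the exponential tail

Let $X$ be uniform on $\{-1,1\}^n$, so that $D\le C/n$. If $|\theta-e_1|\le\frac14$, Chebyshev's inequality gives
$$\mathbb P\{|\langle X,\theta\rangle|\le\tfrac12\}\le\mathbb P\{|\langle X,\theta-e_1\rangle|\ge\tfrac12\}\le\tfrac14 .$$
The normal law gives $[-\frac12,\frac12]$ mass greater than $0.38$. So $\rho\ge0.06$ on this cap, which has measure at least $e^{-Cn}$. Thus $\|\rho\|_n\ge c\,nD$.

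Consequently, the factor $p$ in Theorem 1 cannot be replaced by $o(p)$. Likewise, the tail $e^{-t}$ in Corollary 5 cannot be replaced by $e^{-h(t)}$ with $h(t)/t\to\infty$, even for independent signs.

## References

1. S. G. Bobkov, G. P. Chistyakov, F. Götze, *Berry–Esseen bounds for typical weighted sums*, Electron. J. Probab. 23 (2018), no. 92.
2. S. G. Bobkov, G. P. Chistyakov, F. Götze, *Normal approximation for weighted sums under a second-order correlation condition*, Ann. Probab. 48 (2020), 1202–1219.
3. S. G. Bobkov, G. P. Chistyakov, F. Götze, *Poincaré inequalities and normal approximation for weighted sums*, Electron. J. Probab. 25 (2020), no. 155.
4. S. G. Bobkov, G. P. Chistyakov, F. Götze, *Asymptotic expansions and two-sided bounds in randomized central limit theorems*, Lecture Notes in Math. 2327 (2023), 67–128; arXiv:2308.02693.
5. E. Carlen, P. Krée, *$L^p$ estimates on iterated stochastic integrals*, Ann. Probab. 19 (1991).
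6. E. Carlen, E. Lieb, M. Loss, *A sharp analog of Young's inequality on $S^N$ and related entropy inequalities*, J. Geom. Anal. 14 (2004).
7. H. Dehling, M. Taqqu, *The empirical process of some long-range dependent sequences with an application to U-statistics*, Ann. Statist. 17 (1989).
8. X. Hu, *The optimal rate in the averaged random-marginal central limit theorem for log-concave measures*, arXiv:2608.01081.
9. B. Klartag, *Revisiting the Bobkov–Chistyakov–Götze theorem on approximately Gaussian marginals*, arXiv:2610.16740.
10. B. Klartag, S. Sodin, *Variations on the Berry–Esseen theorem*, Theory Probab. Appl. 56 (2012).
11. J. Lehec, *Representation formula for the entropy and functional inequalities*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013).
12. B. Letwin, *The KLS constant is $O(\log^{1/4}n)$*, arXiv:2607.24164.
13. I. Nourdin, D. Nualart, *The functional Breuer–Major theorem*, Probab. Theory Related Fields 176 (2020); arXiv:1808.02378.
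14. M. Ossiander, *A central limit theorem under metric entropy with $L_2$ bracketing*, Ann. Probab. 15 (1987).
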